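\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Open Question}

\renewcommand{\phi}{\varphi}
\newcommand{\bx}{\blacksquare}
\newcommand{\di}{\blacklozenge}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\Ar}{\mathsf{Ar}}
\newcommand{\sot}{\mathsf{S}^1_2}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\Inc}{\mathsf{Inc}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\Prv}{\mathsf{Pr}}
\newcommand{\itp}{\mathsf{int}}
\newcommand{\dep}{\mathsf{d}}
\newcommand{\mc}[1]{\mathcal{#1}}

\title[Interpreter Logics without Effectivity]{Interpreter Logics without Effectivity\\
{\footnotesize The Scope of Solovay's Theorem}}
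\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Visser showed that a finitely axiomatised theory $A$ acquires a provability-like operator from any
interpretation of a Friedman-reflexive base theory $U$. The operator obeys L\"ob's Logic $\GL$ if $A$ or $U$
is sequential. He proved Solovay's Theorem for it in case $U$ is both sequential and \emph{effectively}
Friedman-reflexive.

We prove Solovay's Theorem for all sequential Friedman-reflexive bases. The extension is proper: we construct
a recursively enumerable sequential base for which the operator is not computable. This answers a question of Visser.

We then ask whether it is enough that $A$ be sequential. For a fixed interpretation of the base, it is enough if the base is
directed, but it is not enough in general, even for an effective base. For the logic common to all interpretations of the base, it is enough if the base is effective.
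Moreover, for an arbitrary base, this logic is exactly $\GL$ unless it contains an iterated inconsistency statement.
\end{abstract}

\maketitle

\section{Introduction}
Over Peano Arithmetic, the consistency statement of a finitely axiomatised theory $C$ can be described without coding.
It is the weakest sentence $B$ such that $\PA+B$ interprets $C$. This observation is due to Harvey Friedman.
In \cite{Vis22}, Albert Visser calls such a weakest sentence over a base theory $U$ an \emph{interpreter} of $C$, and he calls $U$
\emph{Friedman-reflexive} if every $C$ has one. Suppose a finitely axiomatised theory $A$ interprets such a base via $K$. Then the interpreters of
the finite extensions of $A$ supply $A$ with an operator that behaves like consistency. Its modal logic is the
\emph{interpreter logic} $\Lambda_K$. The principles shared by all $K$ form the logic $\Lambda_{A,U}$ of the \emph{frame} $\langle A,U\rangle$.

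Visser proves that these logics extend $\GL$ as soon as one of $A$, $U$ is sequential. His completeness theorem needs more.
Let $\dep(K)$ be the least $n$ with $\Box^n\bot\in\Lambda_K$, or $\infty$ if there is none. He shows that
\begin{equation}\tag{S}\label{S}
\Lambda_K=\GL+\Box^{\dep(K)}\bot,
\end{equation}
provided that $U$ is sequential and that its interpreters can be computed. He concludes that $\Lambda_{A,U}=\GL$ if, in addition,
$U$ is RE and polyglot and $A$ is consistent and sequential. We know of no later improvement of these results.

One would like \eqref{S} to hold under the hypothesis of the soundness theorem alone. We show that it does if the sequential theory
is $U$, and that it need not if the sequential theory is $A$. In detail, we obtain the following.
\begin{itemize}
\item
\eqref{S} holds for every sequential Friedman-reflexive base. It also holds if $A$ is sequential and the base is
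\emph{directed}, a weakening of sequentiality (Theorem~\ref{main}).
\item
If $A$ or $U$ is sequential, then $\Lambda_{A,U}=\GL$ unless some $\Box^n\bot$ is in $\Lambda_{A,U}$. If, moreover, the base is effective or directed,
the analogue of \eqref{S} holds for the frame at every depth (Theorem~\ref{frames}).
\item
There is an RE sequential base, interpreted in $\ACA$, whose operator is not computable (Theorem~\ref{noneff}).
This answers Question {\sf Q}8 of \cite{Vis22}, and shows that Theorem~\ref{main} is not reducible to the effective case by a change of base.
\item
There are a sequential $A$, an effective base $U$ and a $K$ with $\dep(K)=\infty$ such that $\Lambda_K$ properly
extends $\GL$ (Theorem~\ref{failure}).
\end{itemize}

\begin{remark}
One case of the problem for frames stays open: finite depth, with a base that is neither effective nor directed.
There we determine the logic only up to a factor two in the depth.
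\end{remark}

\subsection{A Guide to the Paper}
Section~\ref{ideas} is informal. Sections~\ref{dir}--\ref{fail} rest on Section~\ref{basics}, and their main arguments are independent of one another.
The results that we take from the literature are stated in Appendix~\ref{imported}. Numbers of sections and questions of \cite{Vis22} refer to its arXiv version.

\section{The Ideas behind the Proofs}\label{ideas}

\subsection{Heights in Place of Effectivity}
Solovay's sentences \cite{Sol76} describe a walk on a finite tree, driven by refutations of these same sentences.
In Visser's proof, they contain interpreters of theories that mention them. The Fixed Point Lemma has to compute those interpreters,
and this is where effectivity is used.

Our sentences contain only finitely many interpreters, all chosen before we diagonalise. These say what the modal height of a model is.
We read the walk in one fixed number system. There it may go too far, but the height tells us at which node to stop reading.
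The description of the walk by witness comparisons goes back to de Jongh, Jumelet and Montagna \cite{JJM91}.
Sentences that combine a $\Sigma_1$-condition with a height also occur in Pakhomov's proof of Solovay's Theorem for $\PA$ \cite{Pak17}, which is otherwise different from ours.

\subsection{One Number System or Many}
If $A$ or $U$ is sequential, the necessity of $B$ means that $B$ is provable according to \emph{every} number system of the interpreted base.
In a sequential base, any two number systems share a cut, so together they single out one walk. In other bases, they may
send the walk up different branches. Our counterexample uses a base with many unrelated number systems.

For the logic of a frame we are free to change the interpretation. We can then turn unwanted models into dead ends, and so it is enough to find
a partial copy of the tree.

\section{Basics}\label{basics}

\subsection{Definitions}
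Theories have a finite signature and need not be recursively enumerable (RE). The letters $A,B,C,D$ stand for sentences and for finitely axiomatised theories.
Interpretations have no parameters. They may be multi-dimensional and piece-wise, and they may translate identity to a congruence.
We write $K:T\rhd T'$ if $K$ interprets $T'$ in $T$. The structure defined by $K$ in $\mc M$ is $\mc M^K$, and $B^{NK}$ is $(B^N)^K$.
A theory is \emph{sequential} if it interprets adjunctive set theory on its full domain, with identity preserved. A structure is sequential if its theory is.

For a translation $\tau$ and a theory $C$, the sentence $C^\tau$ says that $\tau$ defines a model of $C$. A structure \emph{interprets} $C$
if it satisfies some $C^\tau$. By compactness and definition by cases, $T\rhd C$ iff every model of $T$ interprets $C$.
We use this without comment.

A sentence $D$ is an \emph{interpreter} of $C$ over $U$ if, for all $B$, we have $(U+B)\rhd C$ iff $U+B\vdash D$.
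If $U$ is Friedman-reflexive, $\itp(C)$ denotes an interpreter of $C$. The base $U$ is \emph{effective} if $\itp$ can be chosen recursive.
It is \emph{polyglot} if $U+\itp(C)$ is consistent whenever $C$ is.

\begin{lemma}\label{sem}
$D$ is an interpreter of $C$ over $U$ iff the models of $U+D$ are exactly the models of $U$ that interpret $C$.
\end{lemma}

\begin{proof}
If $D$ is an interpreter, then $(U+D)\rhd C$, and $U+C^\tau\vdash D$ for every $\tau$. Conversely, if the condition on models holds, then
$U+B\vdash D$ iff every model of $U+B$ interprets $C$.
\end{proof}

Following \cite{Vis22}, we call $K:A\rhd U$ an \emph{FM-interpretation}, and $\langle A,U\rangle$ an \emph{FM-frame}, if $A$ is finitely axiomatised
and $U$ is Friedman-reflexive. We put $\di B:=(\itp(A+B))^K$ and $\bx B:=\neg\di\neg B$, adding a subscript $K$ where needed. For $\mc A\models A$, Lemma~\ref{sem} gives:
\[ \mc A\models\di B \quad\text{iff}\quad \mc A^K \text{ interprets } A+B. \]
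Hence $(A+\di B)\rhd(A+B)$. Also, $(A+B)\rhd(A+C)$ implies $A\vdash\di B\to\di C$.

The logic $\Lambda_K$ consists of the modal formulas that become provable in $A$ under every substitution of $A$-sentences for the variables,
with $\Box$ read as $\bx$. We put $\Lambda_{A,U}:=\bigcap_K\Lambda_K$ and $\dep(A,U):=\sup_K\dep(K)$, where $K$ ranges over the interpretations of $U$ in $A$.
We read $\Box^\infty\bot$ as $\top$. Note that $h<\dep(K)$ iff $A+\di^h\top$ is consistent.

\emph{In all FM-interpretations below, $A$ or $U$ is sequential.} So, by Theorem~\ref{sound}, we may reason with $\bx$ in $\GL$.
The next lemma is the analogue of Feferman's interpretability of inconsistency; compare \cite[Section 6.4]{Vis22}.

\begin{lemma}\label{fef}
$(A+B)\rhd(A+B+\bx\neg B)$.
\end{lemma}

\begin{proof}
A model of $A+B$ satisfies $\bx\neg B$ or $\di B$. In the second case, it satisfies $\di(B\wedge\bx\neg B)$, by L\"ob's Principle.
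\end{proof}

\subsection{Number Systems}
We abbreviate $\mathrm I\Delta_0+\Omega_1$ by $\Ar$. A \emph{number system} of a theory or a structure is an interpretation of $\Ar$ in it.
\emph{Cuts} are definable initial segments closed under successor, $+$, $\times$ and $\omega_1$. So they are number systems too.
A $\Sigma_1$-sentence consists of existential quantifiers followed by a $\Delta_0$-formula. We define:
\[ \Sigma(\mc M):=\{S\in\Sigma_1 \mid S\text{ holds in every number system of }\mc M\}. \]
The $\Sigma_1$-formula $\Inc(x)=\exists w\,\delta(w,x)$ of Theorem~\ref{inc} expresses restricted inconsistency. We write $\Inc(C)$ for its instance at the code of $C$.

A structure is \emph{directed} if, whenever it interprets two finitely axiomatised sequential theories, it interprets a finitely axiomatised
sequential theory that interprets both. A theory is directed if all its models are.
Sequential structures are directed: take a finite part of the theory of the structure that witnesses its sequentiality and both interpretations.

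\begin{lemma}\label{sigma}\leavevmode
\begin{enumerate}[a.]
\item
$\Sigma(\mc M)$ contains every $\Sigma_1$-sentence that follows from it in $\Ar$. If $\mc M$ interprets $\mc M'$, then $\Sigma(\mc M)\subseteq\Sigma(\mc M')$.
\item
If $\mc M$ or $C$ is sequential, then $\mc M$ interprets $C$ iff $\Inc(C)\notin\Sigma(\mc M)$.
\item
If $\mc M$ is directed and $S\vee S'$ is in $\Sigma(\mc M)$, then so is $S$ or $S'$.
\item
Let $K:A\rhd U$ be an FM-interpretation, let $N$ be a number system of $A$, and let $\mc A\models A$.
If $S\in\Sigma(\mc A^K)$, then $\mc A\models\bx S^N$. If $S\in\Sigma(\mc A)$, then $\mc A\models S^N\wedge\bx S^N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (a) is clear, and (b) is Theorem~\ref{inc}, applied to the theory of $\mc M$ or to $C$.

Ad (c). Suppose neither $S$ nor $S'$ is in $\Sigma(\mc M)$. By Theorem~\ref{weak}, $\mc M$ interprets the finitely axiomatised sequential theories $\sot+\neg S$ and
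$\sot+\neg S'$. So it interprets a sequential structure with a number system for $\neg S$ and one for $\neg S'$. By Theorem~\ref{pud}, these have isomorphic cuts.
In such a cut $S\vee S'$ fails.

Ad (d). If $\mc A\models\di\neg S^N$, then $\mc A^K$ interprets $A+\neg S^N$, and so it has a number system in which $S$ fails.
The second claim follows by (a).
\end{proof}

\subsection{Races}
The \emph{race} between numbers $n_0,\dots,n_{m-1}$ is the list of $\Sigma_1$-sentences
\[ W_i:=\exists w\,\Big(\delta(w,n_i)\wedge\bigwedge_{j<i}\forall v\leq w\,\neg\delta(v,n_j)\wedge\bigwedge_{j>i}\forall v<w\,\neg\delta(v,n_j)\Big). \]
By $\Delta_0$-minimisation, $\Ar$ proves that the $W_i$ are pairwise incompatible, that $W_i\to\Inc(n_i)$, and that $\bigvee_i\Inc(n_i)\to\bigvee_iW_i$.
With Lemma~\ref{sigma}(a,c), this yields:

\begin{lemma}\label{race}
If $\mc M$ is directed and some $\Inc(n_i)$ is in $\Sigma(\mc M)$, then, for some $j$, both $W_j$ and $\Inc(n_j)$ are in $\Sigma(\mc M)$.
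\end{lemma}

We will take the $n_i$ to be codes of theories whose axioms mention the $W_j$. The simultaneous Fixed Point Lemma allows this,
up to replacing the $W_j$ by $\Ar$-provably equivalent sentences, provided that these theories are obtained from the $W_j$ by a recursive operation.
The replacement does not change their models, so we ignore it.

\subsection{Copies of Trees}
A \emph{tree} is a finite transitive irreflexive tree $(t,\prec)$ with root $0$. Nodes other than leaves are \emph{inner}.
The \emph{rank} $r(\nu)$ is $0$ for a leaf, and otherwise one more than the largest rank above $\nu$. The \emph{height} of $t$ is $r(0)$.
A \emph{copy} of $t$ for $K$ is a family $(F_\nu)_{\nu\in t}$ of sentences such that $A$ proves:
\begin{enumerate}[{\sf C}1.]
\item $\neg(F_\mu\wedge F_\nu)$, for $\mu\neq\nu$;
\item $F_\mu\to\di F_\nu$, for $\mu\prec\nu$;
\item $F_\mu\to\bx\bigvee_{\nu\succ\mu}F_\nu$, for all $\mu$.
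\end{enumerate}
A \emph{partial copy} is defined in the same way, except that {\sf C}3 is demanded for inner $\mu$ only.

\begin{lemma}[Solovay]\label{copy}
If $t$ has a copy for $K$ with $A+F_0$ consistent, then every formula of $\Lambda_K$ holds at the root of every Kripke model on $t$.
\end{lemma}

\begin{proof}
Substitute $\bigvee_{\nu\Vdash p}F_\nu$ for $p$. By induction on $\phi$, using {\sf C}1--{\sf C}3, the theory $A+F_\nu$ proves the resulting instance of $\phi$ if $\nu\Vdash\phi$, and
refutes it otherwise.
\end{proof}

\section{Solovay's Theorem for Directed Bases}\label{dir}

\begin{theorem}\label{main}
Let $K:A\rhd U$ be an FM-interpretation. Suppose that $U$ is sequential, or that $A$ is sequential and $U$ is directed. Then
$\Lambda_K=\GL+\Box^{\dep(K)}\bot$.
\end{theorem}

\begin{proof}
The inclusion from right to left follows from Theorem~\ref{sound}. For the converse, let $t$ be a tree of height $h<\dep(K)$.
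By Theorem~\ref{seg} and Lemma~\ref{copy}, it is enough to find a copy of $t$ with $A+F_0$ consistent.

\medskip
\emph{The choices made in advance.} For $k\leq h$, fix the sentence
\[ H_k:=\di^k\top\wedge\bx^{k+1}\bot. \]
The $H_k$ are pairwise incompatible in $A$, and $\bx^{k+1}\bot$ is equivalent to $\bigvee_{j\leq k}H_j$. By Lemma~\ref{fef}, $A+H_h$ is consistent.

Since $A$ or $U$ is sequential, $A$ has a number system $N_0$. Fix $L:(U+\itp(A))\rhd A$. Let $N$ be the number system of $A$ that, in a model $\mc A$,
defines $((\mc A^K)^L)^{N_0}$ if $\mc A\models\di\top$, and $\mc A^{N_0}$ otherwise. Thus:
\begin{equation}\label{read}
\text{if }\mc A\models A+\di\top,\text{ then all sentences of }\Sigma(\mc A^K)\text{ hold in }\mc A^N.
\end{equation}

\emph{The walk.} We will specify a number $n_\nu$ for each node $\nu$. For inner $\mu$, let $(W_{\mu\nu})_{\nu\succ\mu}$ be the race between the $n_\nu$ with $\nu\succ\mu$. Define $\Sigma_1$-sentences by
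\[ V_0:=\top,\qquad V_\nu:=\bigvee_{\mu\prec\nu}(V_\mu\wedge W_{\mu\nu})\quad(\nu\neq0). \]
So $V_\nu$ says that $\nu$ is visited by the walk that starts at the root and always moves to the winner of the current race. The theory $\Ar$ proves:
\begin{enumerate}[{\sf V}1.]
\item $\neg(V_\mu\wedge V_\nu)$, for incomparable $\mu$ and $\nu$;
\item $V_\nu\to\Inc(n_\nu)$, for $\nu\neq0$;
\item $(V_\mu\wedge\Inc(n_\nu))\to\bigvee_{\lambda\succ\mu}V_\lambda$, for $\nu\succ\mu$.
\end{enumerate}
Choose a leaf $\ell(\mu)\succeq\mu$ for each node $\mu$. For inner $\nu$, let $R_\nu:=V_\nu$. For a leaf $\nu$, let $R_\nu$ be the Boolean combination of the $V_\mu$
which says that $\ell$ sends the last visited node to $\nu$. Then $\Ar$ proves:
\begin{enumerate}[{\sf V}1.]\setcounter{enumi}{3}
\item $V_\nu\to R_\nu$, and exactly one leaf $\lambda$ satisfies $R_\lambda$;
\item $\neg(V_\mu\wedge R_\nu)$, for incomparable $\mu$ and $\nu$.
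\end{enumerate}
Finally, put
\[ F_\nu:=H_{r(\nu)}\wedge R_\nu^N, \]
and let $n_\nu$ be the code of $A+F_\nu$. This self-reference is legitimate, because $N$ and the finitely many $H_k$ are already fixed.
Distinct nodes of equal rank are incomparable, so {\sf C}1 follows from {\sf V}1 and {\sf V}4.

\medskip
\emph{Claim. If $\mc A\models A+H_k$, where $1\leq k\leq h$, then, for some $\mu$ of rank $k$,}
\[ \mc A\models F_\mu\wedge\bx V_\mu^N\wedge\bigwedge_{\nu\succ\mu}\di F_\nu. \]

Write $\Sigma$ for $\Sigma(\mc A^K)$. By Lemma~\ref{sigma}(b), we have $\mc A\models\di F_\nu$ iff $\Inc(n_\nu)\notin\Sigma$.
Let $\mu$ be maximal with $V_\mu\in\Sigma$. We have $\mc A\models V_\mu^N$ by \eqref{read}, and $\mc A\models\bx V_\mu^N$ by Lemma~\ref{sigma}(d).
Suppose $\Inc(n_\nu)\in\Sigma$ for some $\nu\succ\mu$. Since $\mc A^K$ is directed, {\sf V}3 and Lemma~\ref{sigma}(c) give a $\lambda\succ\mu$ with $V_\lambda\in\Sigma$, against maximality.
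So $\mc A\models\di F_\nu$ for all $\nu\succ\mu$. It remains to show that $r(\mu)=k$.

If $r(\mu)>k$, there is a $\nu\succ\mu$ of rank $k$. Then $\di F_\nu$ gives $\di^{k+1}\top$, which contradicts $H_k$.

Suppose $j:=r(\mu)<k$. Then $\mu\neq0$, so $\Inc(n_\mu)\in\Sigma$ by {\sf V}2, and $\mc A\models\bx\neg F_\mu$. By {\sf V}4, we also have $\mc A\models\bx R_\mu^N$.
Hence $\mc A\models\bx\neg H_j$, that is, $\mc A\models\bx(\bx^{j+1}\bot\to\bx^j\bot)$. L\"ob's Principle gives $\bx^{j+1}\bot$, which again contradicts $H_k$. This proves the Claim.

\medskip
By the Claim, and by {\sf V}4 in case $k=0$, we have for all $k\leq h$:
\begin{equation}\label{cover}
A\vdash H_k\to\bigvee_{r(\nu)=k}F_\nu.
\end{equation}
In particular, $A\vdash H_h\to F_0$, so $A+F_0$ is consistent. For a leaf $\mu$, condition {\sf C}2 is vacuous and {\sf C}3 holds because $F_\mu$ implies $\bx\bot$.
Let $\mu$ be inner, of rank $k$. In a model of $A+F_\mu$, the node provided by the Claim is $\mu$, by {\sf C}1. This gives {\sf C}2, and also
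\[ A\vdash F_\mu\to\bx(V_\mu^N\wedge\bx^k\bot). \]
By \eqref{cover} and {\sf V}5, a model of $A+V_\mu^N+\bx^k\bot$ satisfies some $F_\nu$ where $r(\nu)<k$ and $\nu$ is comparable with $\mu$. So $\nu\succ\mu$, and {\sf C}3 follows.
\end{proof}

\section{The Logic of a Frame}\label{frame}
We now drop directedness. The first lemma produces models that commit all their successors to incompatible sentences.
Without effectivity, this costs one application of $\di$.

\begin{lemma}\label{split}
Let $K:A\rhd U$ be an FM-interpretation with $A$ sequential. Suppose $(A+D)\rhd(A+D_i)$ for all $i<m$. There are sentences $B_0,\dots,B_{m-1}$,
pairwise incompatible in $A$, such that, for all $i<m$,
\[ (A+\di D)\rhd(A+D_i+B_i+\bx B_i). \]
If $U$ is effective, we can achieve this with $A+D$ in place of $A+\di D$.
\end{lemma}

\begin{proof}
Fix a number system $N$ of $A$. In both cases we take $B_i:=W_i^N$ for a suitable race. We write $C_i$ for $A+D_i+B_i+\bx B_i$.
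All models of $A$ are sequential, hence directed. We note:
\begin{equation}\label{pass}
\text{if }\mc C\models A+D\text{ and }W_i\in\Sigma(\mc C),\text{ then }\mc C\text{ interprets }C_i.
\end{equation}
Indeed, $\mc C$ interprets a model $\mc B$ of $A+D_i$. Then $W_i\in\Sigma(\mc B)$, and Lemma~\ref{sigma}(d) applies to $\mc B$.

\medskip
\emph{The effective case.} Here $\bx$ is recursive, so we can let $n_i$ be the code of $C_i$. Suppose a model $\mc C$ of $A+D$ fails to interpret some $C_i$.
By Lemmas~\ref{sigma}(b) and \ref{race}, there is a $j$ such that $W_j$ and $\Inc(C_j)$ are in $\Sigma(\mc C)$. This contradicts \eqref{pass} and Lemma~\ref{sigma}(b).

\medskip
\emph{The general case.} Fix $E:=\di D\wedge\bx\neg\di D$. By Lemma~\ref{fef}, $(A+\di D)\rhd(A+E)$.
Fix an interpretation $L$ of $A+D$ in $A+\di D$ that factors through $K$, so that $\mc C^K$ interprets $\mc C^L$ in every model $\mc C$ of $A+\di D$.
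We use a race between $m+1$ numbers. For $i<m$, let $n_i$ be the code of $A+E+W_i^{NL}$. Let $n_m$ be the code of $A+\di D$. It is enough to show that, for $i<m$,
\[ (A+E)\rhd(A+E+W_i^{NL})\rhd C_i. \]

Suppose a model $\mc C$ of $A+E$ fails to interpret $A+E+W_i^{NL}$. Then $W_j$ and $\Inc(n_j)$ are in $\Sigma(\mc C)$ for some $j\leq m$.
So $\mc C$ does not interpret the theory with code $n_j$. But $\mc C$ is itself a model of that theory. For $j=m$ this is clear, and for $j<m$ it holds because
$(\mc C^L)^N$ is a number system of $\mc C$. This contradiction gives the first interpretation.

For the second, let $\mc C\models A+E+W_i^{NL}$. Since $\mc C\models\bx\neg\di D$, we have
\[ \Inc(n_m)\in\Sigma(\mc C^K)\subseteq\Sigma(\mc C^L). \]
The structure $\mc C^L$ is a model of $A$, so Lemma~\ref{race} gives a $j$ with $W_j\in\Sigma(\mc C^L)$. Both $W_j$ and $W_i$ hold in $(\mc C^L)^N$, so $j=i$.
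By \eqref{pass}, $\mc C^L$ interprets $C_i$.
\end{proof}

\begin{lemma}\label{partial}
Let $K:A\rhd U$ be an FM-interpretation with $A$ sequential. Let $c:=1$ if $U$ is effective, and $c:=2$ otherwise.
Every tree of height $h$ has a partial copy with $(A+\di^{ch}\top)\rhd(A+F_0)$.
\end{lemma}

\begin{proof}
We use induction on $h$. If $h=0$, take $F_0:=\top$. Otherwise, let $t_0,\dots,t_{m-1}$ be the immediate subtrees, let $(F^i_\nu)_{\nu\in t_i}$ be their partial copies,
and let $D_i$ be the sentence at the root of $t_i$. Since $\di^{k+1}\top$ implies $\di^k\top$, we can apply Lemma~\ref{split} with $D:=\di^{c(h-1)}\top$. Put
\[ Y:=\bigwedge_{i<m}\di(D_i\wedge B_i\wedge\bx B_i). \]
The theory $A+\di^{ch-1}\top$ interprets each $A+D_i+B_i+\bx B_i$. So $A\vdash\di^{ch}\top\to Y$. We define:
\[ F_0:=Y\wedge\bx\neg Y,\qquad F_\nu:=F^i_\nu\wedge Z_i\quad(\nu\in t_i),\qquad\text{where }Z_i:=\neg Y\wedge B_i\wedge\bx B_i. \]
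By Lemma~\ref{fef}, $(A+\di^{ch}\top)\rhd(A+F_0)$. Condition {\sf C}1 is clear.

By transitivity, $A\vdash Z_i\to\bx Z_i$. So {\sf C}2 and {\sf C}3 for the inner nodes of $t_i$ are inherited from the $F^i_\nu$.
The sentence $F_0$ implies $\di(D_i\wedge Z_i)$ for each $i$. This is {\sf C}2 for the root and its children, and {\sf C}2 for the root and the higher nodes follows by transitivity.

To obtain {\sf C}3 for the root, pick a leaf $\lambda$ and replace $F_\lambda$ by the weaker sentence $\bigwedge_{\nu\neq\lambda}\neg F_\nu$.
This preserves {\sf C}1. It preserves the other conditions verified so far, since $F_\lambda$ occurs in them only positively.
Now $A\vdash\bigvee_\nu F_\nu$, and $F_0$ implies $\bx\neg F_0$. So {\sf C}3 holds for the root.
\end{proof}

\begin{theorem}\label{frames}
Let $\langle A,U\rangle$ be an FM-frame with $A$ or $U$ sequential, and let $d:=\dep(A,U)$. Then
\[ \GL+\Box^d\bot\;\subseteq\;\Lambda_{A,U}\;\subseteq\;\GL+\Box^{\lceil d/2\rceil}\bot. \]
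The first inclusion is an equality if $d=\infty$, if $U$ is effective, or if $U$ is directed.
\end{theorem}

\begin{proof}
The first inclusion follows from Theorem~\ref{sound}. If $U$ is directed, in particular if it is sequential, equality follows from Theorems~\ref{main} and \ref{seg}.
So suppose that $A$ is sequential, and let $c$ be as in Lemma~\ref{partial}. By Theorem~\ref{seg} and Lemma~\ref{copy}, it is enough to show the following:
every tree of height $h$ with $ch<d$ has a copy, for some $K':A\rhd U$, such that $A+F_0$ is consistent.

Choose $K$ with $ch<\dep(K)$, and take the partial copy for $K$ given by Lemma~\ref{partial}. Then $A+F_0$ is consistent.
By Lemma~\ref{fef}, $A\rhd(A+\bx_K\bot)$. So there is a $K_0:A\rhd(U+\neg\,\itp(A))$.
Let $K'$ be $K_0$ if $F_\lambda$ holds for some leaf $\lambda$, and $K$ otherwise.
For inner $\mu$ and any $B$, the theory $A+F_\mu$ proves $\di_{K'}B\leftrightarrow\di_KB$. For a leaf $\lambda$, the theory $A+F_\lambda$ proves $\bx_{K'}\bot$.
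So the same sentences form a copy for $K'$.
\end{proof}

We can now remove both effectivity and sequentiality of the base from Visser's result on frames.

\begin{corollary}\label{poly}
Let $\langle A,U\rangle$ be an FM-frame, where $A$ is consistent and sequential and $U$ is RE and polyglot. Then $\Lambda_{A,U}=\GL$.
\end{corollary}

\begin{proof}
By Theorem~\ref{faith}, there is a faithful $K:A\rhd U$. As in \cite{Vis22}, we see that $\dep(K)=\infty$. For, if $A+\di^n\top$ is consistent, so is
$U+\itp(A+\di^n\top)$, and then, by faithfulness, so is $A+\di^{n+1}\top$.
\end{proof}

\section{An Example: a Base that is not Effective}\label{example}
An interpretation $K:A\rhd U$ also interprets the RE theory $\{B\mid A\vdash B^K\}$, which is a base giving the same operator.
So we should check that Theorem~\ref{main} covers operators that do not come from any effective base.

\begin{theorem}\label{noneff}
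There are an RE, sequential, Friedman-reflexive sub-theory $U$ of $\PA$ and a $K:\ACA\rhd U$ such that no recursive function $f$ satisfies
$\ACA\vdash f(B)\leftrightarrow\di B$ for all $B$. In particular, $U$ is not effective. Still, $\Lambda_K=\GL$.
\end{theorem}

\begin{proof}
Let $S_0,S_1,\dots$ effectively enumerate the $\Sigma_1$-sentences, and $\phi_0,\phi_1,\dots$ the arithmetical formulas in the variable $x$.
Let $I_m$ be the intersection of those $\phi_k$, for $k\leq m$, that define a cut. The $I_m$ are descending cuts in $\Ar$, and $\PA\vdash\forall x\,I_m(x)$.
By Theorem~\ref{pud}, for $\mc M\models\Ar$, we have $S\in\Sigma(\mc M)$ iff $S$ holds in all the $I_m$.

Let $\mathsf{Sat}_n$ be the usual $\Sigma_n$ satisfaction predicate for $\Sigma_n$-formulas. Put
\[ \mathsf{St}_n(x):=\exists y\,\forall z\leq x\;\neg\,\forall y'\,(\mathsf{Sat}_n(z,y')\leftrightarrow y'=y). \]
Given $s$, compute an $n(s)\geq2$ such that $\forall x\,I_s(x)$ has a prenex form in $\Sigma_{n(s)}$, and let $u(s)$ be the index with $\phi_{u(s)}=\mathsf{St}_{n(s)}$.
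Let $X_i$ be the union of the intervals $[s,u(s))$ for which some Turing machine with index $e\leq i$ halts on empty input after exactly $s$ steps.
Each $X_i$ is finite, and the relation $m\in X_i$ is decidable. We define:
\[ U:=\Ar+\{S_i^{I_m}\to S_i^{I_{m+1}}\mid m\notin X_i\}. \]
This is an RE sequential sub-theory of $\PA$. If $S_i$ is $\Inc(C)$ and $m$ exceeds all elements of $X_i$, then $\neg S_i^{I_m}$ is an interpreter of $C$, by
Lemmas~\ref{sem} and \ref{sigma}(b). So $U$ is Friedman-reflexive. It is polyglot, since the standard model interprets every consistent $C$.
By Theorem~\ref{faith}, there is a faithful $K:\ACA\rhd U$. As in Corollary~\ref{poly}, $\dep(K)=\infty$. So $\Lambda_K=\GL$ by Theorem~\ref{main}.

Suppose that $f$ exists. Let $S$ be a $\Sigma_1$-sentence. A model of $U$ that interprets $\ACA+\neg S$ satisfies some $\neg S^{I_m}$. By compactness, there is an $m$ such that
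\begin{equation}\label{bound}
U\vdash\itp(\ACA+\neg S)\to\neg S^{I_m}.
\end{equation}
By faithfulness, \eqref{bound} is equivalent to $\ACA\vdash f(\neg S)\to\neg S^{I_mK}$. So we can compute an $m=g(S)$ satisfying \eqref{bound}.

For a finite set $Y$ of indices, let $R_Y$ be the $\Sigma_1$-sentence expressing the inconsistency of $\PA+\{\neg S_i\mid i\in Y\}$.
We claim that, if machine $e$ halts after $s$ steps, then $s<g(R_Y)$ for some $Y\subseteq\{0,\dots,e-1\}$. This decides the halting problem, so the claim completes the proof.

Let $Y$ be the set of $i<e$ with $S_i$ false. Then $R_Y$ is false. By the Second Incompleteness Theorem, there is a model $\mc N$ of
$\PA+\{\neg S_i\mid i\in Y\}+R_Y$. Put $n:=n(s)$, and let $\mc M$ consist of the $\Sigma_n$-definable elements of $\mc N$.
By Theorem~\ref{kn}, $\mc M$ is a $\Sigma_n$-elementary submodel. So it satisfies $\Ar$, $R_Y$, $\forall x\,I_s(x)$ and the $\neg S_i$ for $i\in Y$.

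The formula $\mathsf{St}_n$ defines $\omega$ in $\mc M$. Indeed, $\mathsf{Sat}_n$ is absolute between $\mc M$ and $\mc N$, so every element of $\mc M$ is defined in $\mc M$ by a
standard code, whereas finitely many codes define only finitely many elements. Hence $I_m=\mc M$ for $m\leq s$, and $I_m=\omega$ for $m\geq u(s)$.

It follows that $\mc M\models U$. If $i<e$, then $S_i$ has the same truth value in $\omega$ and in $\mc M$, and hence in all cuts.
If $i\geq e$ and $m\notin X_i$, then $m\notin[s,u(s))$, so $I_m=I_{m+1}$.

Since $\mc M$ defines the standard model, it interprets the consistent theory $\ACA+\neg R_Y$. By \eqref{bound}, $R_Y$ fails in $I_{g(R_Y)}$.
But $R_Y$ holds in $I_m$ for all $m\leq s$. So $s<g(R_Y)$.
\end{proof}

\section{Failure of Solovay's Theorem}\label{fail}
We show that directedness cannot be dropped from Theorem~\ref{main}. Predicates outside $\Sigma_1$ whose logics properly extend $\GL$ are known
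\cite{Sol76,Pak16}. Our task is to obtain such behaviour from interpreters.

\subsection{Disjoint Unions}
In a \emph{sorted union} of finitely many structures, the summands are disjoint and each is marked by its own predicate. A structure may occur several times.
The union of no structures is taken to be a single point. The next lemma is a version of Pudl\'ak's theorem that sequential theories are connected \cite{Pud83,Ste89}.
We prove it in the form we need.

\begin{lemma}\label{conn}
Let $\mc N$ be a number system of the sorted union of models $\mc M_1,\dots,\mc M_r$ of $\PA$. For some $i$, every $\Sigma_1$-sentence true in $\mc M_i$ is true in $\mc N$.
\end{lemma}

\begin{proof}
Using pairing in the summands, we represent the elements of $\mc N$ in $P:=\mc M_1\times\dots\times\mc M_r$.
By Theorem~\ref{fv}(a), a subset of $P$ that is definable with parameters is a finite union of boxes $X_1\times\dots\times X_r$ with $X_i$ definable in $\mc M_i$.
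So it has a lexicographically least element if it is non-empty. By choosing least representatives, we may assume that $\mc N\subseteq P$ and that the identity of $\mc N$ is real identity.

Write $\mc N$ as a finite union of non-empty boxes. Suppose that one of them has an infinite $i$-th side and that one of them, possibly the same, has an infinite $j$-th side, where $i\neq j$.
Then $\mc N$ contains points $x(a)$, for $a$ in an infinite definable set $X\subseteq\mc M_i$, whose $i$-th coordinate is $a$ and whose other coordinates are fixed. Likewise, it contains
points $y(b)$, for $b$ in an infinite definable set $Y\subseteq\mc M_j$. For $z\in\mc N$, consider
\[ \{(a,b)\in X\times Y\mid \mc N\models\text{`the pair of $x(a)$ and $y(b)$ is in the set coded by $z$'}\}. \]
By Theorem~\ref{fv}(a), this is a union of at most $k$ rectangles, with $k$ independent of $z$. But $\mc N$ codes all its finite subsets.
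So, for a suitable $z$, it is the graph of a bijection between two sets of size $k+1$. Such a graph needs $k+1$ rectangles, a contradiction.

Hence there is an $i$ such that all sides other than the $i$-th are finite. By Theorem~\ref{fv}(a) again, $\mc N$ is interpretable in $\mc M_i$ with parameters.
By recursion and induction in $\mc M_i$, the map that preserves zero and successor embeds $\mc M_i$ as an initial segment of $\mc N$.
\end{proof}

\subsection{A Base with a Place for Every Theory}
We code all finite relational signatures into one. Let $C$ have code $n$. We assume that $n$ determines the signature $P_0,P_1,\dots$ of $C$, and that it exceeds the number of symbols and their arities.
For $\mc M\models C$, the structure $G_C(\mc M)$ has three kinds of elements: \emph{tags} $0,\dots,n$, the elements of $\mc M$, and the pairs $(j,\vec a)$ with $\vec a\in P_j^{\mc M}$. Its relations are:
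\begin{itemize}
\item the order $\leq$ of the tags, and a unary predicate for the elements of $\mc M$;
\item a binary relation linking $(j,\vec a)$ to the tag $j$;
\item a ternary relation linking $(j,\vec a)$ and the tag $i$ to the element $a_i$;
\item the total binary relation $E$.
\end{itemize}
Clearly, $\mc M$ interprets $G_C(\mc M)$. In a disjoint union of such structures, formed in this one signature, the components are the $E$-classes.
Let $\tau_C$ be the translation that recovers $\mc M$ from the $E$-class with exactly $n+1$ tags. It is computable from $C$. We define:
\[ U_\ast:=\{C^\tau\to C^{\tau_C}\mid C\text{ is finitely axiomatised and }\tau\text{ is a translation}\}. \]
This theory is RE. By Lemma~\ref{sem}, it is an effective Friedman-reflexive base, with $\itp(C)=C^{\tau_C}$.\footnote{Visser reports, in the concluding section of \cite{Vis22},
that Pakhomov has an effectively Friedman-reflexive pair theory. The construction is not described there, and it may well be related to that of $U_\ast$.}

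\begin{lemma}[$\mathsf{ZF}+V=L$]\label{rep}
For every set $\mc X$ of models of $\PA$, there is a model $G(\mc X)$ of $U_\ast$, uniformly definable from $\mc X$, such that, for sequential $C$,
\[ G(\mc X)\models\itp(C)\quad\text{iff}\quad\mc M\models\Con(C)\text{ for some }\mc M\in\mc X. \]
\end{lemma}

\begin{proof}
Let $\mc J$ be the set of finitely axiomatised theories that are interpreted by some sorted union of finitely many members of $\mc X$.
For $C\in\mc J$, let $\mc M_C$ be the $L$-least model of $C$ interpreted in such a union. Let $G=G(\mc X)$ be the disjoint union of the $G_C(\mc M_C)$ for $C\in\mc J$.
Then $G\models C^{\tau_C}$ iff $C\in\mc J$.

Suppose $G\models D^\tau$. By Theorem~\ref{fv}(b), $D^\tau$ holds in the union of finitely many components. That union is interpreted in the sorted union of the corresponding $\mc M_C$,
and hence in a sorted union of members of $\mc X$. So $D\in\mc J$, and $G\models D^{\tau_D}$. Thus $G\models U_\ast$.

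If some $\mc M\in\mc X$ satisfies $\Con(C)$, then $\mc M$ interprets $C$, so $C\in\mc J$. Conversely, let $C\in\mc J$ be sequential.
By Lemma~\ref{sigma}(b), some sorted union of members of $\mc X$ has a number system satisfying $\neg\,\Inc(C)$.
By Lemma~\ref{conn}, one of the summands satisfies $\neg\,\Inc(C)$, which in $\PA$ is equivalent to $\Con(C)$.
\end{proof}

\subsection{The Counterexample}

\begin{theorem}\label{failure}
There are a consistent, finitely axiomatised, sequential theory $A$ and a $K:A\rhd U_\ast$ with $\dep(K)=\infty$ such that $\Lambda_K$ contains
\[ \big(\Box\Box\Box\bot\wedge\Box(\Box p\vee\Box q)\big)\to(\Box\Box p\vee\Box\Box q). \]
This formula is not a theorem of $\GL$.
\end{theorem}

\begin{proof}
Take the tree whose root has two children, each with a single leaf above it. Let $p$ hold only at one leaf, and $q$ only at the other. The formula fails at the root, so it is not in $\GL$.

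Let $A$ be a finite fragment of $\mathsf{ZF}+V=L$ that proves adjunctive set theory and is strong enough to develop satisfaction for set structures and to prove
the Completeness Theorem, the statement $\omega\models\PA$, and Lemma~\ref{rep}. These demands do not mention $A$. The theory $A$ is sequential. By the Reflection Theorem in $L$, it has a transitive model.
We read arithmetical sentences in $\omega$. Then $A$ proves $\PA$ and all instances of reflection for $\PA$.

We write $\Prv(B)$ for ordinary formalised provability in $A$. Let $\rho$ say that every $\Sigma_1$-sentence provable in $A$ is true. Let $T:=\PA+\Prv(\Prv(\bot))$, and let $\Prv^+(B)$ be the
$\Sigma_1$-sentence saying that $T$ proves $\Prv(B)$. Inside $A$, we define:
\[ \mc X:=\begin{cases}\{(\omega,+,\times)\}&\text{if }\rho,\\ \text{the set of all models of $T$ with domain $\omega$}&\text{if }\neg\rho.\end{cases} \]
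Let $K$ be the interpretation given by the structure $G(\mc X)$. By Lemma~\ref{rep}, $K$ interprets $U_\ast$, and $A$ proves that $\bx B$ holds iff all members of $\mc X$ satisfy $\Prv(B)$. So:
\begin{equation}\label{cases}
A\vdash\rho\to(\bx B\leftrightarrow\Prv(B)),\qquad A\vdash\neg\rho\to(\bx B\leftrightarrow\Prv^+(B)).
\end{equation}
By formalised $\Sigma_1$-completeness, $A\vdash\Prv(B)\to\Prv^+(B)$. Hence:
\begin{equation}\label{between}
A\vdash\Prv(B)\to\bx B,\qquad A\vdash\bx B\to\Prv^+(B).
\end{equation}

A transitive model of $A$ satisfies $\rho$, so it satisfies $\bx B$ iff $A\vdash B$. Thus $A\vdash\bx B$ implies $A\vdash B$, and therefore $\dep(K)=\infty$.

Next we show:
\begin{equation}\label{two}
A\vdash\neg\rho\leftrightarrow\bx\bx\bot.
\end{equation}
By \eqref{between}, $A\vdash\Prv(\bot)\to\bx\bot$, so $T\vdash\Prv(\bx\bot)$. Hence $\Prv^+(\bx\bot)$ is true, and provable in $A$. By \eqref{cases}, this gives the direction from left to right.
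For the other direction, \eqref{between} and reflection for $\PA$ give
\[ A\vdash\bx\bot\to\big(\Prv(\Prv(\bot))\to\Prv(\bot)\big). \]
Reason in $A+\rho$ and suppose $\bx\bx\bot$, that is, $\Prv(\bx\bot)$. By the displayed formula and the formalised L\"ob Theorem, we get $\Prv(\Prv(\bot))$.
Two applications of $\rho$ give a contradiction. This proves \eqref{two}.

Finally, let $B$ and $C$ be any sentences. Reason in $A$, and suppose $\bx\bx\bx\bot$ and $\bx(\bx B\vee\bx C)$. If $\neg\rho$, then $\bx\bx\bot$ by \eqref{two}, and we are done.
So suppose $\rho$. Our assumptions then say $\Prv(\bx\bx\bot)$ and $\Prv(\bx B\vee\bx C)$. By \eqref{two} and \eqref{between}, we get
\[ \Prv(\neg\rho)\quad\text{and}\quad\Prv\big(\Prv^+(B)\vee\Prv^+(C)\big). \]
By $\rho$, one of the two $\Sigma_1$-sentences is true, say $\Prv^+(B)$. Then $\Prv(\Prv^+(B))$. Together with $\Prv(\neg\rho)$ and \eqref{cases}, this gives $\Prv(\bx B)$, that is, $\bx\bx B$.
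\end{proof}

\begin{remark}
By Theorem~\ref{frames}, the logic of the frame $\langle A,U_\ast\rangle$ is $\GL$. So the additional principle is due to the choice of $K$.
\end{remark}

\section{Concluding Remarks}
Over sequential bases, interpreter logics are now completely classified: $\Lambda_K$ is determined by $\dep(K)$.
When only the main theory is sequential, this fails for single interpretations, but it remains true for frames outside one exceptional case. We leave two questions.

\begin{question}
Let $A$ be sequential and let $d=\dep(A,U)$ be finite. Is $\Lambda_{A,U}=\GL+\Box^d\bot$ also when $U$ is neither effective nor directed?
It would be enough to prove the second part of Lemma~\ref{split} without effectivity.
\end{question}

\begin{question}
Which extensions of $\GL$ have the form $\Lambda_K$ with a sequential main theory?
\end{question}

\appendix

\section{Results from the Literature}\label{imported}

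\begin{theorem}[see {\cite[Chapter V]{HP93}} and \cite{Vis19}]\label{weak}
Buss's theory $\sot$ is finitely axiomatisable, and $\sot$ and $\Ar$ are sequential. Every sequential theory has a number system.
For every $\Sigma_1$-sentence $S$, the theories $\sot+\neg S$ and $\Ar+\neg S$ are mutually interpretable.
\end{theorem}

\begin{theorem}[Pudl\'ak \cite{Pud85}]\label{pud}
Any two number systems of a sequential structure have cuts that are definably isomorphic.
\end{theorem}

The cuts are definable in the ambient structure, without parameters. In the next theorem, $\Inc(x)$ says that $x$ has a refutation all of whose formulas have
depth of quantifier alternations at most that of $x$. Part (a) is the Interpretation Existence Lemma \cite{Vis18}. Part (b) comes from partial truth predicates on cuts
\cite{Pud85,Vis19}. Both are used in this form in \cite[Section 10.1]{Vis22}. Part (c) is formalised cut elimination.

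\begin{theorem}\label{inc}
There is a formula $\Inc(x)=\exists w\,\delta(w,x)$, with $\delta\in\Delta_0$, such that, for all finitely axiomatised $C$:
\begin{enumerate}[a.]
\item $(\Ar+\neg\,\Inc(C))\rhd C$;
\item every sequential theory that interprets $C$ interprets $\Ar+\neg\,\Inc(C)$;
\item $\PA\vdash\Inc(C)\leftrightarrow\neg\,\Con(C)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Visser {\cite[Section 10.4]{Vis22}}]\label{sound}
Let $K:A\rhd U$ be an FM-interpretation with $A$ or $U$ sequential. Then $A$ is closed under necessitation for $\bx$, and $\Lambda_K$ is a normal modal logic extending $\GL$.
\end{theorem}

\begin{theorem}[Segerberg; see \cite{Boo93}]\label{seg}
For $d\leq\infty$, a formula is in $\GL+\Box^d\bot$ iff it holds at the root of every Kripke model on a finite tree of height less than $d$.
\end{theorem}

\begin{theorem}[Friedman; see \cite{Vis05}]\label{faith}
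If a consistent, finitely axiomatised, sequential theory $A$ interprets an RE theory $U$, then there is a \emph{faithful} $K:A\rhd U$, that is,
one for which $A\vdash B^K$ iff $U\vdash B$.
\end{theorem}

\begin{theorem}[Paris and Kirby; see {\cite[Chapter 10]{Kay91}}]\label{kn}
For $n\geq1$, the elements of a model of $\PA$ that are $\Sigma_n$-definable without parameters form a $\Sigma_n$-elementary submodel.
\end{theorem}

\begin{theorem}[Feferman and Vaught \cite{FV59}]\label{fv}\leavevmode
\begin{enumerate}[a.]
\item
In a sorted union, a formula whose free variables are assigned to summands is equivalent to a finite disjunction of conjunctions of formulas that each concern one summand.
\item
A sentence that holds in a disjoint union of structures, all of one finite relational signature, holds in the union of finitely many of them.
\end{enumerate}
\end{theorem}

For (b), let the sentence have quantifier rank $q\geq1$. From each of the finitely many $q$-equivalence classes of components keep $q$ members, or all of them if there are fewer.
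The Ehrenfeucht--Fra\"{\i}ss\'e game shows that the resulting union is $q$-equivalent to the original one.

\end{document}
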